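\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\bf Linkages in digraphs of bounded independence number:\\ an absolute constant suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is \textbf{$k$-linked} if any $k$ disjoint ordered pairs of vertices can be joined by vertex-disjoint paths. Thomassen showed that no amount of strong connectivity makes all digraphs $2$-linked, whereas linear connectivity is known to suffice for semicomplete digraphs, that is, digraphs of independence number one. Recently Zhou and Gao proved that connectivity $O(k\alpha^5\log^2(\alpha+1))$ suffices for independence number at most $\alpha$. We show that the coefficient of $k$ need not depend on $\alpha$ at all. For every fixed $\alpha$, every $(4+o(1))k$-strong digraph with independence number at most $\alpha$ is $k$-linked. No degree condition is needed, and $4$ cannot be replaced by a number below $3$. The result extends to rooted subdivisions and to compositions of such digraphs. The main new tool is a splitting-off lemma, which reduces these digraphs to $O(k)$ vertices while retaining their connectivity between large sets. We also show that the $2k+1$ threshold for tournaments of large degree does not extend to independence number three, and that Thomassen's linkage conjecture fails for regular digraphs.
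\end{abstract}

\noindent{\small{\bf Keywords:} Connectivity; Linkage; Independence number; Splitting off}

\noindent{\small{\bf AMS subject classifications.} 05C20, 05C38, 05C40}

\section{Introduction}

How much connectivity is needed to route prescribed pairs of vertices is a basic question in graph theory. Below, ``disjoint'' means ``vertex-disjoint''. A digraph is \textbf{$k$-strong} if it has at least $k+1$ vertices and stays strongly connected when fewer than $k$ vertices are deleted. It is \textbf{$k$-linked} if it has at least $2k$ vertices and, for all distinct vertices $x_1,\ldots,x_k,y_1,\ldots,y_k$, it contains disjoint $(x_i,y_i)$-paths, $i\in[k]$. For undirected graphs, Thomas and Wollan \cite{TW} proved that $10k$-connected graphs are $k$-linked. The directed question goes back to 1980.

\begin{conjecture}\label{conj}\cite{T80}
For every $k$ there is an integer $f(k)$ such that all $f(k)$-strong digraphs are $k$-linked.
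\end{conjecture}

Thomassen \cite{T91} refuted this already for $k=2$. The problem has since been to find the classes in which it holds, and the connectivity that they require. A digraph is \textbf{semicomplete} if any two vertices are adjacent, and a \textbf{tournament} if it also has no $2$-cycle. Thomassen \cite{T84} verified Conjecture \ref{conj} for tournaments. K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} obtained the bound $O(k\log k)$, Pokrovskiy \cite{P} the linear bound $452k$, and Meng, Rolek, Wang and Yu \cite{MRWY} the bound $40k-31$. Gir\~ao, Popielarz and Snyder \cite{GPS} showed that $2k+1$ is enough when the minimum out-degree is a large polynomial in $k$; see also \cite{ZY}. Zhou, Bang-Jensen and Yan \cite{ZBY} proved that $3k$-strong semicomplete digraphs with minimum out-degree at least $22k$ are $k$-linked. They extended this to semicomplete compositions and asked for larger classes in which the same connectivity suffices.

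The \textbf{independence number} $\alpha(D)$ is the largest size of a set of pairwise non-adjacent vertices of $D$. Semicomplete digraphs are the case $\alpha(D)=1$. Settling conjectures of Bang-Jensen, Chen, Cheng and Yan, Zhou and Gao recently proved the following.

\begin{theorem}\label{zg}\cite{ZG}
Every $\lceil 2\cdot10^8\alpha^5\log^2(\alpha+1)k\rceil$-strong digraph $D$ with $\alpha(D)\le\alpha$ is $k$-linked.
\end{theorem}

By Thomassen's examples, some dependence on $\alpha$ is unavoidable. Our main result shows that this dependence can be made additive, and that the coefficient of $k$ is small.

\begin{theorem}\label{main}
For all $\alpha\in\mathbb N$ and $\eps>0$ there is $k_0$ such that, for $k\ge k_0$, every $(4+\eps)k$-strong digraph $D$ with $\alpha(D)\le\alpha$ is $k$-linked. Consequently, connectivity $(4+\eps)k+g(\alpha,\eps)$ suffices for all $k$, where $g(\alpha,\eps)=(4+\eps)k_0$.
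\end{theorem}

Take the complete digraph on $3k-1$ vertices and delete $k$ disjoint arcs $x_iy_i$. The result is semicomplete and $(3k-3)$-strong, and it is not $k$-linked. So for every $\alpha$, Theorem \ref{main} is asymptotically within a factor $4/3$ of the truth. We do not determine the optimal constant. Theorem \ref{main} follows from a stronger statement, in which the ends of the paths are chosen from large sets.

\begin{theorem}\label{sets}
For all $\alpha\in\mathbb N$ and $\eps>0$ there is $k_0$ such that the following holds for $k\ge k_0$. Let $D$ be a $(2+\eps)k$-strong digraph with $\alpha(D)\le\alpha$, and let $A_1,B_1,\ldots,A_k,B_k$ be vertex sets, not necessarily disjoint, each of size at least $(2+\eps)k$. Then $D$ has disjoint paths $P_1,\ldots,P_k$ such that $P_i$ starts in $A_i$ and ends in $B_i$.
\end{theorem}

\begin{corollary}\label{subdiv}
Let $\alpha,\eps,k$ be as in Theorem \ref{sets}, and let $F$ be a directed multigraph with $k$ arcs. If $D$ is $(|F|+(2+\eps)k)$-strong and $\alpha(D)\le\alpha$, then every injection $V(F)\to V(D)$ extends to a subdivision of $F$ in $D$.
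\end{corollary}

Let $H$ be a digraph on $v_1,\ldots,v_h$. The \textbf{composition} $H[S_1,\ldots,S_h]$ arises by replacing each $v_i$ with a digraph $S_i$, called a \textbf{part}, and each arc $v_iv_j$ with all arcs from $S_i$ to $S_j$. Its independence number may be arbitrarily large even if that of $H$ is bounded.

\begin{theorem}\label{comp}
Let $\alpha,\eps,k$ be as in Theorem \ref{sets}. Let $D=H[S_1,\ldots,S_h]$, where $\alpha(H)\le\alpha$ and $|D|-|S_i|\ge(4+\eps)k$ for all $i$. If $D$ is $(4+\eps)k$-strong, then it is $k$-linked.
\end{theorem}

Section 2 contains the two main tools, a splitting-off lemma and a packing lemma. Theorem \ref{sets} is proved in Section 3, and its consequences are derived in Section 4. Section 5 gives two constructions that limit further extensions, and some open problems.

\section{Terminology and Preliminaries}

\subsection{Notation}
Digraphs are finite and have no loops or parallel arcs; $2$-cycles are allowed. We write $[k]=\{1,\ldots,k\}$ and $|D|=|V(D)|$, and $D\langle Z\rangle$ is the subdigraph induced by $Z$. For a vertex set $U$, let $N^+(U)$ be the set of vertices outside $U$ with an in-neighbour in $U$. Paths are directed and may consist of one vertex. For real $t$, ``$t$-strong'' means ``$\lceil t\rceil$-strong''. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and the constants fixed earlier.

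A \textbf{separation} of $D$ is a partition $(A,S,B)$ of $V(D)$ such that $A,B\ne\emptyset$ and no arc goes from $A$ to $B$. Its \textbf{order} is $|S|$. Given two separations $(A,S,B)$ and $(A',S',B')$ with $A\cap A'\neq\emptyset$ and $B\cap B'\ne\emptyset$, their \textbf{corners} are the separations with sides $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$. The orders of the corners add up to $|S|+|S'|$, and both their separators contain $S\cap S'$.

\subsection{Key Definitions and Lemmas}
We use two theorems of Kahn. A \textbf{fractional matching} of a hypergraph is a non-negative weighting of its edges in which each vertex lies in edges of total weight at most $1$.

\begin{theorem}\label{nibble}\cite{K1}
For all $r$ and $\zeta>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph with edges of size between $2$ and $r$ has a fractional matching of total weight $w$, in which every pair of vertices lies in edges of total weight at most $\delta$. Then it has a matching of size at least $(1-\zeta)w$.
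\end{theorem}

\begin{theorem}\label{index}\cite{K2}
For every $\beta>0$ and all sufficiently large $T$, every multigraph with fractional chromatic index at most $T$ has chromatic index at most $(1+\beta)T$.
\end{theorem}

Suppose $\alpha(D)\le\alpha$. By Tur\'an's theorem,
\begin{equation}\label{turan}
\text{every set of $u$ vertices spans at least $u(u/\alpha-1)/2$ arcs.}
\end{equation}
In particular, for $t\ge1$, at most $5\alpha t$ vertices have out-degree less than $2t$. The same holds for in-degrees.

The next lemma plays the role of the nearly in-dominating sets of \cite{ZBY}. It is a version, without large atoms, of the fractional domination bound in \cite{HLNT}. Call a probability distribution on $V(D)$ \textbf{$m$-flat} if all its values are at most $1/m$.

\begin{lemma}\label{flat}
If $\alpha(D)\le\alpha$ and $|D|\ge m\ge3\alpha$, then there is an $m$-flat distribution $p^+$ such that $p^+(N^+(v))\ge1/(3\alpha)$ for all but fewer than $m$ vertices $v$. There is likewise a distribution $p^-$ for in-neighbourhoods.
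\end{lemma}

\begin{proof}
Put $g(q,p)=\sum_vq(v)p(N^+(v))$. For every $m$-flat $q$, the Motzkin--Straus inequality \cite{MS} gives
\[
g(q,q)\ge\tfrac12\Big(\tfrac1\alpha-\sum_vq(v)^2\Big)\ge\tfrac1{3\alpha}.
\]
The $m$-flat distributions form a polytope and $g$ is bilinear. By the minimax theorem, some $m$-flat $p^+$ satisfies $g(q,p^+)\ge1/(3\alpha)$ for all $m$-flat $q$. If $m$ vertices violated the conclusion, the uniform distribution on them would contradict this.
\end{proof}

The following relaxation of connectivity asks little of small sets.

\begin{definition}
Let $\kappa,L\in\mathbb N$. A digraph is \textbf{$(\kappa,L)$-robust} if every separation $(A,S,B)$ satisfies $|S|\ge\min\{\kappa,L|A|,L|B|\}$. A separation with equality is \textbf{tight}.
\end{definition}

Every $\kappa$-strong digraph is $(\kappa,L)$-robust. Our first main tool is proved by uncrossing separations, in the spirit of Frank and Jord\'an \cite{FJ}.

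\begin{lemma}\label{split}
For all $\alpha,L\in\mathbb N$ there is $C$ with the following property. Let $D$ be $(\kappa,L)$-robust with $\alpha(D)\le\alpha$, and let $Z\subseteq V(D)$. Then there is a $(\kappa,L)$-robust digraph $D'$ such that
\begin{itemize}
\item[(i)] $V(D')\subseteq V(D)$, $D\langle Z\rangle\subseteq D'$, $\alpha(D')\le\alpha$ and $|D'|\le|Z|+C\kappa$;
\item[(ii)] any disjoint paths in $D'$ can be replaced by disjoint paths in $D$ with the same ends.
\end{itemize}
\end{lemma}

\begin{proof}
Call $v$ \textbf{reducible} if $D-v$ is robust, or if $D-v+uw$ is robust for some path $uvw$. Neither operation increases the independence number, and both satisfy (ii). It therefore suffices to show that, if $|D|>C\kappa$, then at most $C\kappa$ vertices are not reducible.

Let $(A,S,B)$ be tight. Every $v\in S$ has an in-neighbour in $A$, since otherwise moving $v$ to $B$ would violate robustness. Similarly $v$ has an out-neighbour in $B$. We say that the separation \textbf{passes through} $v$. Put $m=36\alpha^2\kappa$, and call a separation \textbf{large} if $|A|,|B|\ge m$. Large tight separations have order $\kappa$. Below, $O(\cdot)$ hides constants depending only on $\alpha$ and $L$.

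\begin{claim}\label{c1}
Only $O(\kappa)$ vertices lie in the separator of a tight separation that is not large.
\end{claim}

By symmetry, consider tight separations with $|A|<m$. The vertices of $A$ have out-degree less than $2m$, so the union of all these sets $A$ has at most $5\alpha m$ vertices. The function $f(U)=|U\cup N^+(U)|$ is submodular. As $C$ is large we have $|B|\ge\kappa$, and hence, for every set $U$,
\[
f(A)=|A|+\min\{\kappa,L|A|\},\qquad f(U\cap A)\ge|U\cap A|+\min\{\kappa,L|U\cap A|\}.
\]
Thus $f(U\cup A)-f(U)\le f(A)-f(U\cap A)\le(L+1)|A\setminus U|$. Adding the sets $A$ one at a time shows that their union has $f$-value at most $5\alpha m(L+1)$. Since $S=N^+(A)$, the claim follows.

Call $v$ \textbf{bad} if two large tight separations $(A,S,B)$ and $(A',S',B')$ pass through $v$ and satisfy $|A\cap A'|<\kappa$ or $|B\cap B'|<\kappa$.

\begin{claim}\label{c2}
Only $O(\kappa)$ vertices are bad.
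\end{claim}

By symmetry, consider the set $U_0$ of vertices that are bad because $|A\cap A'|<\kappa$. Fix two such separations for each of them. Take $p^+$ and $p^-$ from Lemma \ref{flat}.

If $(A,S,B)$ is large and tight, then $A$ contains a vertex whose out-neighbourhood has $p^+$-measure at least $1/(3\alpha)$. Hence $p^+(A\cup S)\ge1/(3\alpha)$. The set $S$ and the vertices of out-degree less than $2\kappa$ together have measure at most $6\alpha\kappa/m=1/(6\alpha)$. So, with probability at least $1/(6\alpha)$, a vertex drawn from $p^+$ lies in $A$ and has out-degree at least $2\kappa$. The same holds for $p^-$, $B$ and in-degrees.

Draw $a,a'$ from $p^+$ and $b,b'$ from $p^-$, independently. By averaging, we may fix these vertices and a set $U\subseteq U_0$ with $|U|\ge(6\alpha)^{-4}|U_0|$ so that the following holds. The vertices $a,a'$ have out-degree at least $2\kappa$, the vertices $b,b'$ have in-degree at least $2\kappa$, and the two separations of each $u\in U$ have $a\in A$, $b\in B$, $a'\in A'$ and $b'\in B'$.

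Consider the separations with $a\in A$ and $b\in B$. One of order less than $\kappa$ would have both sides of size at least $\kappa$, contrary to robustness. So $D$ has $\kappa$ internally disjoint $(a,b)$-paths, and the separations of this kind of order $\kappa$ are closed under taking corners. Each of them has exactly one vertex of each path in its separator. The earlier vertices of the path lie in $A$ and the later ones in $B$.

For $u\in U$, let $(A_u,S_u,B_u)$ be the separation of this kind, of order $\kappa$, that passes through $u$ and has $A_u$ minimal. Taking corners shows that $A_u$ is contained in the first side of every other such separation through $u$.

Suppose that $u'$ is the next vertex of $U$ after $u$ on one of the paths. Then $u\in A_{u'}$. The corner with first side $A_u\cap A_{u'}$ passes through $u$, so $A_u\subseteq A_{u'}$. Moreover,
\[
N^+(u)\setminus A_u\subseteq S_{u'}\cup(A_{u'}\setminus A_u).
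\]
The sets $A_{u'}\setminus A_u$ belonging to one path are disjoint, and at most $\kappa$ vertices of $U$ have no next vertex. Therefore
\[
\sum_{u\in U}|(N^+(u)\cap U)\setminus A_u|\le3\kappa|U|.
\]
Define $A'_u$ in the same way from $a'$ and $b'$. The same bound holds for it, and $|A_u\cap A'_u|<\kappa$. So $U$ spans at most $7\kappa|U|$ arcs. By (\ref{turan}), $|U|\le\alpha(14\kappa+1)$, which proves the claim.

Now let $v$ be a vertex not counted in Claim \ref{c1} or Claim \ref{c2}. A separation of $D-v$ that violates robustness becomes a tight separation of $D$ when $v$ is added to its separator. So if no tight separation passes through $v$, then $v$ is reducible.

Otherwise, take any two tight separations through $v$. Both sides of each corner have at least $\kappa$ vertices. Hence both corners have order exactly $\kappa$, are tight, and pass through $v$. It follows that among the tight separations through $v$ there is one whose side $A$ lies in all the other first sides, and one whose side $B$ lies in all the other second sides. Choose an in-neighbour $u$ of $v$ in that $A$, and an out-neighbour $w$ of $v$ in that $B$. The arc $uw$ destroys every violating separation of $D-v$. So $v$ is reducible.
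\end{proof}

Our second tool packs small matchings in an undirected graph. Theorem \ref{nibble} does not apply directly, because many of the matchings may share an edge. A \textbf{value} of a random matching is an outcome of positive probability.

\begin{lemma}\label{pack}
For all $C,\ell\ge1$ and $0<\eps<1$ there is $\lambda>0$ such that the following holds for large $k$. Let $G$ be a graph with at most $Ck$ vertices. For $i\in[k]$, let $F_i\subseteq E(G)$ be a union of two matchings. Let $M_i\subseteq F_i$ be a random non-empty matching with at most $\ell$ edges, such that for all distinct edges $e,f$,
\[
\PP(e\in M_i)\le\frac1{(2+\eps)k},\qquad\PP(e,f\in M_i)\le\frac\lambda k .
\]
Then we can choose a value of each $M_i$ so that these values are pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
Let $\beta=\eps/20$ and $\zeta\ll\beta,1/\ell$. Put
\[
x(e)=\frac{|\{i:e\in F_i\}|}{2k},\qquad y(e)=\sum_i\PP(e\in M_i).
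\]
Then $x$ is an average of $2k$ matchings, $y\le x/(1+\eps/2)$, and $\sum_ey(e)\le\ell k$.

Fix constants $\zeta\gg\eta_0\gg\eta_1\gg\cdots\gg\eta_{\lceil\ell/\zeta\rceil}=\lambda$. There are consecutive terms $\eta\gg\eta'$ such that the edges with $\eta'\le x(e)<\eta$ have total $y$-weight at most $\zeta k$. Call these edges \textbf{medium}. Call $e$ \textbf{heavy} if $x(e)\ge\eta$, and \textbf{light} if $x(e)<\eta'$. The heavy edges form a graph $G_h$ of maximum degree at most $1/\eta$.

\medskip\noindent\emph{Step 1: a random matching in $G_h$ with short-range dependence.}
Take an integer $T$ that is large in terms of $\beta$ and $\eta$. Replacing each heavy edge $e$ by $\lfloor Tx(e)\rfloor$ copies gives a multigraph of fractional chromatic index at most $T$. By Theorem \ref{index} there are $T'=\lceil(1+\beta)T\rceil$ matchings $N_1,\ldots,N_{T'}$ such that each heavy edge $e$ lies in exactly $\lfloor Tx(e)\rfloor$ of them.

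We mix these matchings along alternating paths. Put $\theta=\beta/(2T')$, choose $R$ with $2(1-\theta)^{R/2-1}\le\theta$, and start with $N^*_0=\emptyset$. To obtain $N^*_j$, delete each edge of $N^*_{j-1}\cup N_j$ independently with probability $\theta$. Then discard all components with more than $R$ edges. In each remaining component, independently, keep the edges of $N_j$ with probability $1/j$, and keep those of $N^*_{j-1}$ otherwise.

The components are paths and cycles, so an edge is deleted or discarded with probability at most $2\theta$. By induction on $j$, the probability that $e$ lies in $N^*:=N^*_{T'}$ is between $(1-\beta)\lfloor Tx(e)\rfloor/T'$ and $\lfloor Tx(e)\rfloor/T'$. Hence
\begin{equation}\label{marg}
(1-3\beta)x(e)\le\PP(e\in N^*)\le x(e)/(1+\beta).
\end{equation}
We may attach all coins to edges, letting each component use a coin of its first edge in a fixed order. Whether $e\in N^*$ then depends only on coins within distance $T'(R+2)$ of $e$ in $G_h$. Independently of all this, \textbf{reserve} each vertex with probability $\beta$.

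\medskip\noindent\emph{Step 2: pieces.}
A \textbf{piece} is a heavy edge or a vertex. A heavy edge is \textbf{present} if it lies in $N^*$ and neither of its ends is reserved. A vertex is present if it is neither covered by $N^*$ nor reserved. Distinct present pieces are disjoint. Let $\pi(a)$ be the probability that the piece $a$ is present.

The pieces of a matching are its heavy edges and the ends of its light edges. Let $y(a)=\sum_i\PP(a\text{ is a piece of }M_i)$, which agrees with the earlier notation for heavy edges. By (\ref{marg}), for a heavy edge $e$ and a vertex $v$,
\[
\pi(e)\ge(1-5\beta)x(e),\qquad \pi(v)\ge(1-2\beta)\Big(\beta+\sum_{e\ni v,\ e\text{ light}}x(e)\Big).
\]
So every piece satisfies $\pi(a)\ge y(a)$ and $\pi(a)\ge\eta/2$.

Each vertex lies on at most two edges of $F_i$. Thus, for distinct pieces $a,a'$,
\begin{equation}\label{codeg}
\sum_i\PP(a,a'\text{ are pieces of }M_i)\le4\lambda+\eta'\le5\eta'.
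\end{equation}
The term $\eta'$ accounts for a possible light edge $aa'$.

Call two pieces \textbf{close} if their distance in $G_h$ is at most $2T'(R+3)$. Two families of pieces with no close pair between them have independent patterns of presence. In the rest of the proof, $O(\cdot)$ hides constants depending on $C,\ell,\beta,\eta$ but not on $\eta'$. There are $O(k)$ pieces, and each is close to $O(1)$ pieces.

Call a matching \textbf{usable} if it has no medium edge and no two of its pieces are close. By (\ref{codeg}),
\[
\sum_i\PP(M_i\text{ is usable})\ge k-\zeta k-O(\eta')k\ge(1-2\zeta)k.
\]

\medskip\noindent\emph{Step 3: an almost complete packing.}
Define a random hypergraph whose vertices are the indices $i\in[k]$ and the present pieces. Let $M$ be a usable value of $M_i$ whose pieces are all present. Add an edge consisting of $i$ and these pieces, with weight $\PP(M_i=M)/\prod_a\pi(a)$, where the product is over the pieces of $M$. The expected total weight is at least $(1-2\zeta)k$. By (\ref{codeg}), any two pieces lie in edges of total weight $O(\eta')$. For an index and a piece this weight is $O(1/k)$.

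The total weight at a present piece $a$ equals
\[
Y_a=\frac1{\pi(a)}\sum_{i,M}\PP(M_i=M)\prod_{a'\ne a}\frac{\mathbf 1[a'\text{ is present}]}{\pi(a')}.
\]
Here $M$ runs over the usable values having the piece $a$, and $a'$ runs over the other pieces of $M$. We have $\mathbb EY_a\le y(a)/\pi(a)\le1$, and always $Y_a=O(1)$. Two summands are independent unless their products involve a close pair. So (\ref{codeg}) gives $\operatorname{Var}Y_a=O(\eta')$. In the same way, the weight at an index is $O(1)$, has mean at most $1$, and has variance $O(1/k)$.

Delete all edges through vertices of weight more than $1+\zeta$. By Chebyshev's inequality, the expected loss is $O(\eta'/\zeta^2)k\le\zeta k$. Dividing by $1+\zeta$ leaves a fractional matching. Its total weight is at most $k$ and has mean at least $(1-4\zeta)k$. So it is at least $(1-8\zeta)k$ with probability at least $1/2$. In that event Theorem \ref{nibble} gives disjoint values for all but $9\zeta k$ indices, and these values avoid the reserved vertices.

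\medskip\noindent\emph{Step 4: the remaining indices.}
Each vertex is covered by $M_i$ with probability less than $1/k$. So any set of at most $k$ vertices is avoided by some value of $M_i$, and $M_i$ has at least $k/(2\ell)$ disjoint values. By Chernoff's bound, with probability $1-o(1)$, every $i$ has at least $\beta^{2\ell}k/(4\ell)$ disjoint values consisting of reserved vertices. This number exceeds $18\ell\zeta k$. Hence the remaining indices can be served greedily.
\end{proof}

\section{Proof of Theorem \ref{sets}}

\textbf{Sketch of proof.} We first arrange that all the sets $A_i,B_i$ can be replaced by sets lying within $O(k)$ vertices. Lemma \ref{split} then reduces the whole digraph to $O(k)$ vertices. There, Menger's theorem gives about $(2+\eps)k$ disjoint paths of bounded length for each pair. As the independence number is bounded, vertices in the same position on different paths are often adjacent. A random path can therefore change to another Menger path at every step. This doubles the number of vertices used, which explains the constant $2$. In return the steps become almost independent, so that Lemma \ref{pack} applies.

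\medskip\noindent\textbf{Proof of Theorem \ref{sets}.}
We may assume that $\eps<1/2$. Put
\[
\beta=\eps/20,\quad\kappa=\lceil(2+\eps)k\rceil\le3k,\quad L=\lceil3/\beta\rceil,\quad d=\lceil10/\beta\rceil,\quad m=36\alpha^2\kappa .
\]
We may also assume that each of the $2k$ sets $A_i,B_i$ has exactly $\kappa$ vertices. We regard them as an indexed family.

\medskip\noindent\emph{Step 1: reduction to $O(k)$ vertices.}
If $|D|\ge m$, take $p^+,p^-$ from Lemma \ref{flat}. Call a vertex \textbf{exceptional} if the conclusion of that lemma fails at it for $p^+$ or for $p^-$. If $|D|<m$, call every vertex exceptional. A vertex is \textbf{crowded} if it is exceptional or lies in at least $\beta k/d$ of the $2k$ sets. At most $2m+2\kappa d/\beta$ vertices are crowded. One of the sets is \textbf{spread} if it has at least $\beta k$ vertices that are not crowded.

Any $t$ spread sets together contain at least $td$ vertices that are not crowded. By Hall's theorem we can choose $d$ such vertices in each spread set, with all chosen vertices distinct. We call them the \textbf{candidates} of that set.

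Suppose that there are candidates. Put each vertex $v$ into a set $Z^+$ independently with probability $mp^+(v)$. Then $\mathbb E|Z^+|=m$, and each candidate expects at least $m/(3\alpha)\ge12\kappa$ out-neighbours in $Z^+$. So we may fix $Z^+$ with $|Z^+|\le2m$ such that each candidate has at least $\kappa$ out-neighbours in it. Choose $Z^-$ likewise for in-neighbours. If there are no candidates, let $Z^+=Z^-=\emptyset$.

Let $Z$ consist of $Z^+$, $Z^-$, the candidates and the crowded vertices. Let $D'$ be given by Lemma \ref{split}. Then $|D'|\le Ck$ for some $C=C(\alpha,\eps)$. Put $\ell=\lceil C/\beta\rceil$ and $b=\lceil2\ell/\beta\rceil$. Let $\lambda$ be given by Lemma \ref{pack} for the parameters $2C,\ell,\beta$. Let $s$ be a constant that is large in terms of all these.

For each spread set, independently, choose one of its candidates uniformly at random. Let $Q$ be the set of chosen vertices. If $A_i$ is spread, let $A'_i$ be the set of out-neighbours in $Z^+$ of its chosen vertex. Otherwise let $A'_i$ be the set of crowded vertices of $A_i$. Define $B'_i$ symmetrically. All these sets have at least $\kappa-\beta k$ vertices.

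It suffices to find disjoint paths from $A'_i$ to $B'_i$, $i\in[k]$, in $D'-Q$. Indeed, we can extend them by the chosen vertices and then apply Lemma \ref{split}(ii).

\medskip\noindent\emph{Step 2: bundles of paths.}
Fix $i$, and condition on the choices made for $A_i$ and $B_i$. Suppose that a set $S$ of fewer than $\kappa-2\beta k$ vertices meets all paths from $A'_i$ to $B'_i$ in $D'$. Then $S$ is the separator of a separation whose sides both have more than $\beta k$ vertices. Since $L\beta k\ge\kappa$, this contradicts robustness. By Menger's theorem there are at least $\kappa-2\beta k$ disjoint paths from $A'_i$ to $B'_i$. At most $\beta k$ of them have more than $\ell$ vertices, and we discard those.

Write $R(j)$ for the $j$th vertex of a path $R$. A \textbf{bundle} is a sequence $R_1,\ldots,R_{bs}$ of the paths, all with the same number $t$ of vertices, such that for every $j\in[t]$ one of the following holds:
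\begin{itemize}
\item $R_c(j)R_{c'}(j)$ is an arc whenever $c<c'$, and we put $\sigma_j=+1$;
\item $R_{c'}(j)R_c(j)$ is an arc whenever $c<c'$, and we put $\sigma_j=-1$.
\end{itemize}
Order the paths with $t$ vertices. Colour each pair of them by recording, for every position $j$, which arcs join their $j$th vertices. Since $\alpha(D')\le\alpha<bs$, a monochromatic set of $bs$ paths is a bundle. So by Ramsey's theorem, all but a bounded number of the paths can be partitioned into bundles. Split each bundle into $b$ consecutive \textbf{blocks} of $s$ paths.

Call a bundle \textbf{good} if, for each block and each position $j$, at most $\beta s/2$ of the $j$th vertices of that block lie in $Q$. Each such count is a sum of independent indicators, one for each spread set. Its mean is at most $s/d+2\le\beta s/5$, and its variance is at most $s$. By Chebyshev's inequality, and as $s$ is large, a bundle is good with probability at least $1-\beta/2$.

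There are $\Omega(k)$ bundles, and changing one random choice affects at most two of them. By the bounded differences inequality, with probability $1-e^{-\Omega(k)}$ at least a $(1-\beta)$-fraction of the bundles are good. We may therefore fix $Q$ so that this holds for every $i\in[k]$. The number $g_i$ of good bundles for $i$ then satisfies
\begin{equation}\label{count}
g_ibs\ge(1-\beta)(\kappa-3\beta k-O(1)).
\end{equation}

\medskip\noindent\emph{Step 3: random paths.}
Let $G$ be obtained from the underlying graph of $D'$ by adding a pendant edge $vv^*$ at each vertex $v$. Let $F_i$ consist of the edges of the paths in the bundles for $i$, where a one-vertex path $v$ contributes $vv^*$. These paths are disjoint, so $F_i$ is a union of two matchings.

To define $M_i$, choose a good bundle for $i$ uniformly at random, and let $t$ be the number of vertices of its paths. Choose $c_1$ uniformly from $\{\ell+1,\ldots,b-\ell\}$.

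If $t=1$, choose a vertex $v\notin Q$ uniformly from block $c_1$, and put $M_i=\{vv^*\}$.

If $t\ge2$, put $c_j=c_{j-1}+\sigma_j$ for $2\le j\le t-1$. For each $j\in[t-1]$, independently, choose a path $R$ uniformly among those in block $c_j$ with $R(j),R(j+1)\notin Q$, and put $u_j=R(j)$ and $w_j=R(j+1)$. There are at least $(1-\beta)s$ choices. Let $M_i=\{u_1w_1,\ldots,u_{t-1}w_{t-1}\}$.

For $2\le j\le t-1$, the vertices $w_{j-1}$ and $u_j$ both have position $j$, and they lie in blocks $c_{j-1}$ and $c_{j-1}+\sigma_j$. So they are distinct and $w_{j-1}u_j$ is an arc. Thus $M_i$ is a matching, and
\[
u_1w_1u_2w_2\cdots u_{t-1}w_{t-1}
\]
is a path in $D'-Q$. In both cases, the vertices of $D'$ covered by $M_i$ form a path from $A'_i$ to $B'_i$ in $D'-Q$.

Each $c_j$ is uniform on $b-2\ell\ge(1-\beta)b$ values. So (\ref{count}) gives, for every edge $e$,
\[
\PP(e\in M_i)\le\frac1{(1-\beta)^2g_ibs}\le\frac1{(1-\beta)^3\big((2+17\beta)k-O(1)\big)}\le\frac1{(2+\beta)k}.
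\]
Given that $e\in M_i$, any other edge lies in $M_i$ with probability at most $1/((1-\beta)s)\le\lambda$. Lemma \ref{pack} now gives disjoint values of $M_1,\ldots,M_k$, and hence the required paths.\hfill$\square$

\section{Proofs of Theorems \ref{main} and \ref{comp}}

\begin{proof}[Proof of Corollary \ref{subdiv} and Theorem \ref{main}]
Identify $V(F)$ with its image in $D$. The digraph $D-V(F)$ is $(2+\eps)k$-strong. For the $i$th arc $xy$ of $F$, put $A_i=N^+(x)\setminus V(F)$ and $B_i=N^-(y)\setminus V(F)$. These sets have at least $(2+\eps)k$ vertices, so Theorem \ref{sets} gives the subdivision.

The first assertion of Theorem \ref{main} is the case in which $F$ consists of $k$ disjoint arcs. For the second assertion with $k<k_0$, add $k_0-k$ arbitrary further pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
As in \cite{ZBY}, we add arcs inside the parts. Let $D^+$ be obtained by making every part a complete digraph. Then $\alpha(D^+)\le\alpha$, and $D^+$ is $(4+\eps)k$-strong.

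For a part $S$, the set $N^+(S)$ either separates $D$ or equals $V(D)\setminus S$. In both cases it has at least $(4+\eps)k$ vertices. The same holds for the set of in-neighbours of $S$.

Let $X=\{x_1,\ldots,x_k,y_1,\ldots,y_k\}$. Let $A_i$ be the set of out-neighbours of $x_i$ outside $X$ and outside the part of $x_i$. Define $B_i$ symmetrically from $y_i$. Theorem \ref{sets}, applied to $D^+-X$, gives disjoint $(x_i,y_i)$-paths in $D^+$ whose first and last arcs join different parts. On each path, replace every maximal run of vertices from one part by its first vertex. All vertices of a part have the same neighbours outside it, so the resulting paths lie in $D$.
\end{proof}

\section{Remarks}

Recall that $(2k+1)$-strong tournaments of large minimum degree are $k$-linked \cite{GPS}. This does not extend to bounded independence number. The same example, with its terminals deleted, shows that the constant $2$ in Theorem \ref{sets} cannot be replaced by $1$.

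\begin{proposition}\label{three}
For all large even $k$ there are $\lfloor2.005k\rfloor$-strong digraphs with independence number at most $3$ and arbitrarily large minimum in- and out-degree that are not $k$-linked.
\end{proposition}

\begin{proof}
Let $w=\lfloor1.005k\rfloor$ and $s=\lceil0.48w\rceil$. Take independent random permutations $\sigma,\tau$ of $[w]$. The expected number of pairs of $s$-sets $F,B\subseteq[w]$ with $F\cap(B\cup\sigma(B)\cup\tau(B))=\emptyset$ is $\binom{w-s}s^3/\binom ws=o(1)$. Fix $\sigma,\tau$ with no such pair.

Take arbitrarily large disjoint complete digraphs $K_1,K_2,K_3$, with sets $V_t=\{v_{t,1},\ldots,v_{t,w}\}\subseteq V(K_t)$. For each $a\in[w]$, add the paths $v_{1,a}v_{2,a}v_{3,a}$ and $v_{3,\tau(a)}v_{2,a}v_{1,\sigma(a)}$. Choose terminals outside the sets $V_t$. For $i\le k/2$ take $x_i\in K_1$ and $y_i\in K_3$; for $i>k/2$ take $x_i\in K_3$ and $y_i\in K_1$. Finally, add all arcs that end at some $x_i$ or start at some $y_i$.

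Every union of one or two of the $K_t$ is left by $w+k$ disjoint arcs. So the digraph is $(w+k)$-strong.

A linkage cannot use the arcs added last, so each of its paths meets each $V_t$. All but at most $3(w-k)$ of the paths meet each $V_t$ exactly once. Let $F$ and $B$ be the sets of indices $a$ for which such a path contains $v_{2,a}$, for $i\le k/2$ and for $i>k/2$ respectively. Then $|F|,|B|\ge k/2-3(w-k)\ge s$. As the paths are disjoint, $F$ avoids $B\cup\sigma(B)\cup\tau(B)$. This is a contradiction.
\end{proof}

Regular digraphs are another natural candidate for Conjecture \ref{conj}. A planar construction, in the spirit of \cite{T91}, rules them out.

\begin{proposition}
For every $r\ge5$ there is an $(r-2)$-strong digraph with all in- and out-degrees equal to $r$ that is not $2$-linked.
\end{proposition}

\begin{proof}
Let $h=\sum_{j=1}^{r-1}(r-j+1)$. Take a rooted tree with all leaves on level $h+1$, in which the root has $r$ children and every other inner vertex has $r-2$ children. Replace its edges by $2$-cycles, and draw it in a disc with the leaves on the boundary. Add boundary vertices $a_1,\ldots,a_{r-1}$ before the leaves and $a'_{r-1},\ldots,a'_1$ after them.

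Assign the first $r$ of the levels $1,\ldots,h$ to the index $1$, the next $r-1$ to the index $2$, and so on. For each level assigned to $j$, add a path from $a_j$ through that level, from left to right, to $a'_j$. So far the drawing is plane.

List the boundary vertices in order as $b_1=a_1,\ldots,b_n=a'_1$. Add the \textbf{downward} arcs $b_ib_{i'}$ for $1\le i-i'\le r-1$, and $a'_ja_j$ for $j\in[r-1]$. All in- and out-degrees now equal $r$.

Delete at most $r-3$ vertices. Each remaining boundary vertex dominates the previous remaining one, and some $(a_j,a'_j)$-path survives. So the remaining leaves lie in one strong component. Each remaining inner vertex has an intact branch to a leaf, so it lies in this component too. The first remaining boundary vertex has an out-neighbour in the tree, and the last has an in-neighbour in the tree. Hence the remaining digraph is strong.

Suppose there are disjoint paths $P_1$ from $b_1$ to $b_{n-1}$ and $P_2$ from $b_2$ to $b_n$. Consider their subpaths that go from some $b_i$ to some $b_j$ with $i<j$, with no boundary vertex in between. These use no downward arc, and their intervals $[i,j]$ cover $[1,n]$. By planarity, any two of the intervals are nested or have disjoint interiors. So the maximal intervals tile $[1,n]$. Consecutive maximal intervals share an end, so they all come from the same path. That path contains both $b_1$ and $b_n$, a contradiction.
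\end{proof}

The main remaining question is whether $4$ can be lowered to $3$ in Theorem \ref{main}. Our proof ignores the connectivity that the terminals themselves supply, and it changes paths at every step, so there is room on both counts.

\begin{conjecture}
For every fixed $\alpha$, every $(3+o(1))k$-strong digraph with independence number at most $\alpha$ is $k$-linked.
\end{conjecture}

It would also be interesting to find the best constant in Theorem \ref{sets}, and the order of growth of the additive term $g(\alpha,\eps)$. Our value of $k_0$ is very large, so Theorem \ref{zg} remains the better bound when $k$ is small compared with $\alpha$.

\end{document}
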